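\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\vn}{\mathrm{v}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Sd}[1]{S_{#1}\text{-}\depth}

\begin{document}

\title[The v-numbers via minimal non-faces]{The v-numbers of Stanley--Reisner ideals via minimal non-faces and a Koszul cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Kataoka, Muta and Terai on v-numbers of Stanley--Reisner ideals. Their Alexander dual formula and their syzygy formula for cover ideals are read off from minimal non-faces. Their bound by the Serre depth of the second symbolic power of the Alexander dual ideal is obtained from one explicit Koszul cycle. The same cycle gives the bound for non-pure complexes and for all higher symbolic powers. No simplicial homology is used.
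\end{abstract}

\maketitle

\section{Introduction}

Let $S=k[x_1,\ldots,x_n]$ be a standard graded polynomial ring over a field $k$. For a homogeneous ideal $I$ and $P\in\Ass S/I$, put
$$\vn_P(I)=\min\{\deg f : f \text{ is homogeneous and } I:f=P\}.$$
The least of these numbers is the \emph{v-number} $\vn(I)$.

This invariant originates in coding theory \cite{CSTPV}. For monomial ideals, see \cite{JV,MRV,S,SS}. Kataoka, Muta and Terai \cite{KMT} studied it for a Stanley--Reisner ideal $I_\Delta$ through the Alexander dual complex $\Delta^*$. In this paper, we reprove the three theorems displayed in their introduction. The proofs use no result of \cite{KMT}, and their only outside inputs are the textbook facts listed in Section 2.

In Section 3, we prove the dual formula \cite[Theorem 4.2]{KMT}.

\begin{thm}[see Theorem \ref{dual}]
If $P=(x_1,\ldots,x_h)\in\Ass S/I_\Delta$, then
$$\vn_P(I_\Delta)=n-h-\max|F_1\cap\cdots\cap F_h|,$$
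where each $F_j$ runs over the facets of $\Delta^*$ containing $\{x_1,\ldots,x_h\}\setminus\{x_j\}$.
\end{thm}

\noindent Here we only streamline known ideas. The starting point is the combinatorial description of the v-number by Jaramillo and Villarreal \cite{JV}, and the idea of combining one generator for each variable of $P$ appears in \cite{SS}.

In Section 4, we prove the syzygy formula \cite[Corollary 5.3]{KMT}.

\begin{thm}[see Theorem \ref{two}]
If $\Delta$ is pure and $\hgt I_\Delta=2$, then $\vn(I_\Delta)=\min\{j:\beta_{2,2+j}(S/I_\Delta)\neq0\}$.
\end{thm}

\noindent The original proof uses shortest paths in links, local Alexander duality and Hochster's formula. We replace these by the observation that any two minimal non-faces are separated by an associated prime. The closest earlier argument is the exchange of vertices in covers, used by Mu\~noz-George, Reyes and Villarreal \cite{MRV} to treat linear syzygies.

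In Section 5, we prove the Serre depth bound, where the simplification is largest.

\begin{thm}[see Theorem \ref{serre}]
For any $\Delta$, any $P\in\Ass S/I_\Delta$ of height $h$ and any $\ell\geq2$,
$$\vn_P(I_\Delta)\leq n-\Sd{h} S/I_{\Delta^*}^{(\ell)}-1.$$
\end{thm}

\noindent The case of pure $\Delta$, $h\geq 2$ and $\ell=2$ is \cite[Theorem 6.9]{KMT}. Its proof there requires Takayama's formula \cite{Ta}, a reformulation of it for symbolic powers, a Mayer--Vietoris induction, and an iteration over links. We instead localize once and write down a Koszul cycle. As in \cite{KMT}, the product of the variables of $P$ plays the central role. Products of Koszul cycles are a known tool for bounding the depth of powers; see Herzog, Hibi and Qureshi \cite{HHQ}. Our contribution is the partition in Lemma \ref{blocks}, which produces the cycle. For $h=2$, combinatorial descriptions of the Serre depth of symbolic powers are available \cite{FMM,MT}, and we claim no novelty for the extension in that case.

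In the last section, we recover the characterization of $2$-pure complexes in \cite[Theorem 7.2]{KMT}.

\section{Preliminaries}

In this section, we fix notation and state the standard facts that we need.

\subsection{Simplicial complexes}
Put $V=\{x_1,\ldots,x_n\}$. For $W\subset V$, write $x_W$ for the product of the variables in $W$ and $(W)$ for the ideal they generate. Throughout, $\Delta\neq2^V$ is a simplicial complex on $V$, and
$$I_\Delta=(x_W:W\notin\Delta),\qquad \Delta^*=\{F\subset V:V\setminus F\notin\Delta\}.$$
The associated primes of $I_\Delta$ are the ideals $(X)$ such that $V\setminus X$ is a facet of $\Delta$. Every non-face of $\Delta$ meets every such $X$.

By definition, the facets of $\Delta^*$ are the complements of the minimal non-faces of $\Delta$. Hence the symbolic powers of $I_{\Delta^*}$ are
\begin{equation}\label{symb}
I_{\Delta^*}^{(\ell)}=\bigcap_{W\notin\Delta}(W)^\ell ,
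\end{equation}
where the non-minimal $W$ are redundant but harmless.

\subsection{Free resolutions}
We use three facts.
\begin{enumerate}
\item[(A)] The syzygy module of monomials $m_1,\ldots,m_s$ is generated by the relations $(m_{ij}/m_i)e_i-(m_{ij}/m_j)e_j$ for $i<j$, where $m_{ij}=\operatorname{lcm}(m_i,m_j)$ \cite[Lemma 15.1]{E}.
\item[(B)] The Koszul complex on a regular system of parameters of a regular local ring $R$ resolves its residue field \cite[Corollary 1.6.14]{BH}.
\item[(C)] If $M\neq0$ is finitely generated over such a ring $R$ and $q=\pd_RM$, then $\Ext^q_R(M,R)\neq0$. This is Nakayama's lemma applied to the dual of the last map in a minimal resolution.
\end{enumerate}

\subsection{Serre depth}
For a finitely generated graded $S$-module $M\neq0$, put $K^j_M=\Ext_S^{n-j}(M,S(-n))$. By local duality this is the graded dual of the $j$-th local cohomology module of $M$ \cite[Theorem 3.6.19]{BH}. For $r\geq1$, the \emph{Serre depth} is
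$$\Sd{r}M=\min\{j:\dim K_M^j\geq j-r+1\},$$
where $\dim 0=-\infty$. See \cite{PPTY,KMT,MT}. As in \cite{F}, we do not require $M$ to be unmixed. Since $K^j_M=0$ for $j<\depth M$, we have $\Sd{r}M\geq\depth M$.

\section{The v-numbers and the Alexander dual}

In this section, we prove the dual formula. Let $P=(X)\in\Ass S/I_\Delta$, where $X=\{x_1,\ldots,x_h\}$. We call $C\subset V\setminus X$ a \emph{witness} for $P$ if
$$C\cup\{x_i\}\notin\Delta\quad\text{for all }1\leq i\leq h.$$
For example, the facet $V\setminus X$ is a witness. The next lemma is essentially in \cite[Lemma 3.4 and Theorem 3.5]{JV}.

\begin{lemma}\label{wit}
The number $\vn_P(I_\Delta)$ is the least size of a witness for $P$.
\end{lemma}

\begin{proof}
If $C$ is a witness, then $x_CP\subset I_\Delta\subset P$ and $x_C\notin P$, so $I_\Delta:x_C=P$.

Conversely, let $I_\Delta:f=P$ with $f$ homogeneous. Then $f\notin P$, for otherwise $f^2\in I_\Delta$, so $f\in I_\Delta$ and $P=S$. Take a monomial $m\notin P$ occurring in $f$. Since $I_\Delta$ is a monomial ideal, $x_im\in I_\Delta$ for all $i\leq h$. Thus the support of $m$ is a witness of size at most $\deg f$.
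\end{proof}

\begin{thm}\label{dual}
We have
\begin{equation}\label{union}
\vn_P(I_\Delta)=\min|W_1\cup\cdots\cup W_h|-h,
\end{equation}
where each $W_j$ runs over the minimal non-faces of $\Delta$ with $W_j\cap X=\{x_j\}$. Equivalently,
$$\vn_P(I_\Delta)=n-h-\max|F_1\cap\cdots\cap F_h|,$$
where each $F_j$ runs over the facets of $\Delta^*$ containing $X\setminus\{x_j\}$.
\end{thm}

\begin{proof}
Every non-face meets $X$. So, for $C\subset V\setminus X$, the set $C\cup\{x_j\}$ is a non-face exactly when it contains some $W_j$ as above. Hence $C$ is a witness exactly when it contains a set of the form $(W_1\cup\cdots\cup W_h)\setminus X$, and Lemma \ref{wit} gives \eqref{union}. For the second formula, put $F_j=V\setminus W_j$. The condition $X\setminus\{x_j\}\subset F_j$ says that $W_j\cap X\subset\{x_j\}$, and this intersection cannot be empty.
\end{proof}

\section{Stanley--Reisner ideals of pure height two}

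In this section, we deduce the syzygy formula from \eqref{union}.

\begin{thm}\label{two}
If $\Delta$ is pure and $\hgt I_\Delta=2$, then
$$\vn(I_\Delta)=\min\{j:\beta_{2,2+j}(S/I_\Delta)\neq0\}.$$
\end{thm}

\begin{proof}
Since $I_\Delta$ is not principal, $\Delta$ has two distinct minimal non-faces $W,W'$. Choose them so that $p=|W\cup W'|$ is least. By (A), $p$ is the least degree of a non-zero syzygy on the minimal generators of $I_\Delta$. So the right-hand side equals $p-2$. Every associated prime has height two, so $\vn(I_\Delta)\geq p-2$ by \eqref{union}.

For the reverse inequality, pick $x\in W\setminus W'$. The face $W\setminus\{x\}$ lies in a facet $V\setminus X$, and $|X|=2$ by purity. Both $W$ and $W'$ meet $X$. This forces $W\cap X=\{x\}$, and then $W'\cap X=X\setminus\{x\}$. Hence $\vn_{(X)}(I_\Delta)\leq p-2$ by \eqref{union}.
\end{proof}

\section{An upper bound by the Serre depth}

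In this section, we prove the Serre depth bound. Let $P=(X)$ be as in Section 3, let $\ell\geq2$, and let $C$ be a witness of the least size $c=\vn_P(I_\Delta)$. Put
$$u=x_1\cdots x_h,\qquad U=X\cup C,\qquad \pp=(U),\qquad R=S_\pp,\qquad L=I_{\Delta^*}^{(\ell)}R.$$
Variables outside $U$ are units in $R$, so \eqref{symb} becomes
\begin{equation}\label{local}
L=\bigcap_{W\subset U,\ W\notin\Delta}(W)^\ell R.
\end{equation}

For $z\in C$, the set $C\setminus\{z\}$ is not a witness. We may therefore choose an index $i(z)$ with $(C\setminus\{z\})\cup\{x_{i(z)}\}\in\Delta$. The sets
$$B_i=\{x_i\}\cup\{z\in C:i(z)=i\}\qquad(1\leq i\leq h)$$
form a partition of $U$.

\begin{lemma}\label{blocks}
The following hold.
\begin{enumerate}
\item $u^{\ell-1}b_1\cdots b_h\in L$ for all $b_1\in B_1,\ldots,b_h\in B_h$.
\item $u^\ell\notin\pp L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use \eqref{local}. Let $W\subset U$ be a non-face. If $|W\cap X|\geq2$, then $u^{\ell-1}\in(W)^{2\ell-2}\subset(W)^\ell$. Otherwise $W\cap X=\{x_i\}$ for some $i$. Then $B_i\subset W$: if $W$ omitted some $z\in C$ with $i(z)=i$, it would lie in the face $(C\setminus\{z\})\cup\{x_i\}$. Hence $u^{\ell-1}b_i\in(W)^\ell$.

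(2) The ring $\overline R=R/(C)R$ is a local factorial domain in which $x_1,\ldots,x_h$ are non-associate primes. Taking $W=C\cup\{x_i\}$ in \eqref{local} for each $i$, we get
$$L\overline R\subset\bigcap_{i=1}^h x_i^\ell\overline R=u^\ell\overline R.$$
So the image of $\pp L$ lies in $u^\ell\pp\overline R$, which does not contain $u^\ell$.
\end{proof}

\begin{thm}\label{serre}
For any $P\in\Ass S/I_\Delta$ of height $h$ and any $\ell\geq2$,
$$\vn_P(I_\Delta)\leq n-\Sd{h} S/I_{\Delta^*}^{(\ell)}-1.$$
\end{thm}

\begin{proof}
Let $\mathbb K$ be the Koszul complex over $R$ on the variables in $U$. It is the exterior algebra on symbols $e_y$ $(y\in U)$, with $\partial e_y=y$. For $B\subset U$, let $e_B$ be the wedge product of the $e_y$ with $y\in B$, in a fixed order. Consider
$$\omega=u^{\ell-1}\,\partial(e_{B_1})\wedge\cdots\wedge\partial(e_{B_h})
=\sum_{b_1\in B_1,\ldots,\,b_h\in B_h}\pm\, u^{\ell-1}b_1\cdots b_h\; e_{U\setminus\{b_1,\ldots,b_h\}}.$$
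Being a product of cycles, $\omega$ is a cycle, of homological degree $|U|-h=c$. By Lemma \ref{blocks}(1), it lies in the subcomplex $L\mathbb K\cong\mathbb K\otimes_RL$. Every boundary of $L\mathbb K$ has all its coefficients in $\pp L$, whereas the coefficient of $e_C$ in $\omega$ is $\pm u^\ell$. By Lemma \ref{blocks}(2), $\omega$ is not a boundary of $L\mathbb K$. Thus $\Tor^R_c(R/\pp R,L)\neq0$ by (B). Since $L$ is a non-zero proper ideal,
$$q:=\pd_RR/L=\pd_RL+1\geq c+1.$$

Put $M=S/I_{\Delta^*}^{(\ell)}$. By (C), $(K_M^{n-q})_\pp\cong\Ext_R^q(R/L,R)\neq0$. Therefore
$$\dim K_M^{n-q}\geq\dim S/\pp=n-h-c\geq(n-q)-h+1.$$
By definition, this gives $\Sd{h}M\leq n-q\leq n-c-1$.
\end{proof}

Since the Serre depth is at least the depth, we obtain the following extension of \cite[Theorem 6.5]{KMT}.

\begin{cor}
For any $P\in\Ass S/I_\Delta$ and any $\ell\geq2$, we have
$$\vn_P(I_\Delta)\leq n-\depth S/I_{\Delta^*}^{(\ell)}-1.$$
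\end{cor}

The next example shows that the bound is sharp and that $\ell=1$ must be excluded.

\begin{exam}
Let $S=k[x_1,x_2,z_1,z_2]$, $I_\Delta=(x_1x_2,x_1z_1,x_2z_2)$ and $P=(x_1,x_2)$. The only witness is $\{z_1,z_2\}$, so $\vn_P(I_\Delta)=2$. Here $B_i=\{x_i,z_i\}$ and
$$\omega=(x_1x_2)^{\ell-1}(x_1e_{z_1}-z_1e_{x_1})\wedge(x_2e_{z_2}-z_2e_{x_2}).$$
For $\ell\geq2$, Theorem \ref{serre} says that $\Sd{2}S/I_{\Delta^*}^{(\ell)}\leq1$. Equality holds because the homogeneous maximal ideal is not an associated prime. On the other hand, $\Delta^*$ is a path, so $S/I_{\Delta^*}$ is Cohen--Macaulay of dimension two. Hence the inequality fails for $\ell=1$.
\end{exam}

\section{The v-numbers of 2-pure complexes}

In this section, we give one more application of Lemma \ref{wit}. A complex $\Delta$ is \emph{$2$-pure} if it is pure and, for every $y\in V$, the induced subcomplex $\Delta_{V\setminus\{y\}}$ is pure of dimension $\dim\Delta$.

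\begin{thm}
If $\dim\Delta=d-1$, then $\vn(I_\Delta)=d$ if and only if $\Delta$ is $2$-pure.
\end{thm}

\begin{proof}
For a facet $F$, the witnesses for $(V\setminus F)$ are the subsets of $F$ lying in no other facet, and $F$ is one of them. By Lemma \ref{wit}, $\vn(I_\Delta)=d$ if and only if $\Delta$ is pure and, for every facet $F$ and every $y\in F$, the set $F\setminus\{y\}$ lies in another facet. Such a facet necessarily avoids $y$. Now $\Delta_{V\setminus\{y\}}$ is generated by the sets $F\setminus\{y\}$, where $F$ runs over all facets of $\Delta$. So for pure $\Delta$ the condition says exactly that every $\Delta_{V\setminus\{y\}}$ is pure of dimension $d-1$.
\end{proof}

\end{document}
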